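# Exactly solvable feedback steady states and symmetry breaking in the Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a six-site Bose-Hubbard ring have suggested that weak density measurement and feedback on the tunneling can break translation symmetry. We prove that such a transition exists in the thermodynamic limit. We introduce a local feedback law, based on the same measurement and filter, whose many-body steady state can be written exactly for any lattice, atom number, tunneling, interaction and measurement rate. On the square lattice at unit filling, a nearest-neighbor rule produces a continuous transition to a density wave, with an explicit critical line and order-parameter exponent 1/8. A simpler, uncalibrated rule also orders, and its two phases have exponentially long lifetimes. In a chain, no finite-range rule of this kind produces the density wave, whereas rules with a sufficiently slow power-law tail do.

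---

Monitoring the density of a lattice gas heats it to infinite temperature unless the record is used. Feedback can remove that entropy, but the resulting steady state is rarely known beyond small systems or mean-field theory. The equations couple an interacting quantum system to a noisy controller with memory.

Young, Gorshkov and Spielman [1] studied this problem for the Bose-Hubbard model with filtered density measurements and controlled tunneling. They prepared number states numerically on five sites. On a six-site ring they found that $|202020\rangle$ and $|020202\rangle$ dominate the steady state $\rho_{ss}$, opening a gap in $H_{ss}=-\ln\rho_{ss}$. They asked whether a transition exists in the thermodynamic limit, in one or more dimensions, and what its critical behavior would be. They also asked which effective Hamiltonians feedback can produce.

Feedback-induced order has been studied for collective modes and condensates [2], and Markovian feedback can approximate a thermal bath [3]. Projective measurements can steer qubits into ordered dark states [4]. Local spin-flip rules can stabilize order [5], but they do not conserve particle number. Recently, an exact mean-field threshold was found for an all-to-all qubit network with projective readout [6]. We know of no earlier proof of a transition for interacting lattice bosons under finite-strength measurement and local Hamiltonian feedback.

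Our controller isolates a few sites, reads them, and keeps them isolated for a time set by the reading. Locking correctly occupied sites was used for state preparation by Sørensen *et al.* [7]. Our solution is a continuous-time quantum counterpart of the Edwards-Sokal representation [8]. It is also related to product forms in queueing theory [9] and to exact sampling with noisy weights [10].

We proceed in three stages. (I) We solve the double well. (II) We extend the solution to any lattice and apply it to number states and general effective Hamiltonians. (III) We establish symmetry breaking on the square lattice and then treat chains. The measurement, filter and controlled parameter are those of Ref. [1]. The feedback law is different, and we make no claim about the thermodynamic limit of the particular law simulated there.

## I. MODEL

We place $N$ bosons on a connected lattice of $V$ sites, with ($\hbar=1$)

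$$
\hat H=-\sum_{\langle ij\rangle}J_{ij}(t)\,(\hat a_i^\dagger\hat a_j+{\rm H.c.})+\frac U2\sum_j\hat n_j(\hat n_j-1). \tag{1}
$$

Occupations are not truncated and $U$ is arbitrary. Each $J_{ij}$ is either zero or a fixed $J>0$.

*Measurement model.* Every site is measured continuously at rate $\kappa>0$. Its record $dY_j$ is $\langle\hat n_j\rangle dt$ plus white noise of variance $dt/4\kappa$. The Kraus operator is proportional to $\exp[-\kappa\,dt\sum_j(\hat n_j-dY_j/dt)^2]$.

Several filters will use the same site, and we need their noises to be independent. This can be arranged in software by Gaussian data splitting [11]. For rates with $\sum_a\kappa_a=\kappa$, generate independent Brownian increments $dB_a$ of variance $dt/4\kappa_a$ at each site, and set

$$
dY_{j,a}=dY_j+dB_a-\sum_b\frac{\kappa_b}{\kappa}\,dB_b. \tag{2}
$$

These channels carry the same signal, and their noise covariance is $\delta_{ab}\,dt/4\kappa_a$.

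*Feedback model.* The controller consists of finitely many independent *monitors*. A monitor watches a set $X$ of sites through its own channels of rate $\kappa_X$, with $\sum_{X\ni j}\kappa_X\le\kappa$. It repeats three steps.

1. It stays idle until a Poisson clock of rate $\gamma_X$ rings. Rings during the other steps are ignored.
2. It runs the low-pass filters $\tau_X\,d\epsilon_j=-\epsilon_j\,dt+dY_{j,X}$ for a time $\tau_X$, starting from zero. Its readings are $y_j=\epsilon_j/(1-e^{-1})$, for $j\in X$.
3. It waits for a time $T_Xf_X(y)$, where $f_X\ge0$ is bounded.

The monitor is *busy* during steps 2 and 3. A site is *locked* if some busy monitor watches it. The feedback law is

$$
J_{ij}=\begin{cases}0&\text{if $i$ or $j$ is locked,}\\ J&\text{otherwise.}\end{cases} \tag{3}
$$

There is no global clock, and unlocked regions follow the full monitored many-body dynamics.

For given occupations, the readings are independent Gaussians with means $n_j$ and variance $\coth(1/2)/(8\kappa_X\tau_X)$. Let $\bar f_X(n)$ be the average of $f_X$ over them. The integer $r_j$ nearest to $y_j$ differs from $n_j$ with probability

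$$
p={\rm erfc}\sqrt{\kappa_X\tau_X\tanh(1/2)}. \tag{4}
$$

We define the gain as $G_X=\gamma_XT_X/(1+\gamma_X\tau_X)$.

## II. TWO-SITE LATTICE

The mechanism already appears in a double well with one monitor watching both sites.

*Joint dynamics.* Let $\xi$ be the controller state, including its timers and filter values. As in Ref. [12], we use an operator-valued distribution $\varrho(\xi)$ whose integral is the atomic density matrix. It obeys

$$
\partial_t\varrho(\xi)=-i[\hat H(\xi),\varrho(\xi)]+(\mathcal M\varrho)(\xi), \tag{5}
$$

where $\mathcal M$ contains the measurement and the controller update.

The Kraus operators are diagonal in the Fock basis, so $\mathcal M$ does not mix different matrix elements. On $\langle n|\varrho|n\rangle$, it is the classical forward generator of a controller fed with the constant signals $n_j$ plus white noise.

*Stationary solution.* For fixed $n$, this classical process has stationary weights

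$$
g(\xi|n)=\begin{cases}
1&\text{idle},\\
\gamma P_a(\epsilon|n)&\text{reading, at age }a\in[0,\tau],\\
\gamma\,{\rm Prob}[Tf(y)>u\,|\,n]&\text{waiting, with time $u$ left}.
\end{cases} \tag{6}
$$

Here $P_a$ is the distribution of the filter values after time $a$. To check Eq. (6), follow the flux $\gamma$ that leaves the idle state. It propagates through the reading step, is distributed over waiting times, and returns in full. The total weight is

$$
1+\gamma\tau+\gamma T\bar f(n)=(1+\gamma\tau)\,[1+G\bar f(n)]. \tag{7}
$$

Now take $\varrho(\xi)\propto g(\xi|\hat n)$. When the monitor is idle, this operator is the identity. When the monitor is busy, both it and $\hat H$ are diagonal. The commutator in Eq. (5) therefore vanishes, and $\rho_{ss}\propto1+G\bar f(\hat n)$ for all $N$, $J$ and $U$.

## III. EXTENDED LATTICE

*Steady state.* The same cancellation holds when many monitors overlap.

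**Theorem 1.** *On any finite connected lattice and at fixed $N$, every initial state converges to*

$$
\rho_{ss}\propto\prod_X\big[1+G_X\bar f_X(\hat n)\big]. \tag{8}
$$

*Proof.* Set $\varrho_{ss}(\xi)\propto\prod_Xg_X(\xi_X|\hat n)$. For fixed $n$, the monitors have independent clocks and noises, so $\mathcal M\varrho_{ss}=0$. Idle monitors contribute a factor of one. Hence $\varrho_{ss}(\xi)$ depends only on the occupations of locked sites, and these commute with $\hat H(\xi)$. Thus $\varrho_{ss}$ is stationary, and Eq. (7) gives Eq. (8).

For convergence, first consider the evolution with all links open and the records discarded:

$$
\mathcal L_0\rho=-i[\hat H,\rho]-\frac\kappa2\sum_j[\hat n_j,[\hat n_j,\rho]].
$$

Under this evolution the squared Hilbert-Schmidt norm of an operator $A$ decreases at rate $\kappa\sum_j\|[\hat n_j,A]\|_2^2$. A nondecaying eigenoperator must therefore be diagonal. Its commutator with $\hat H$ then has zero diagonal, which forces the eigenvalue to vanish and $[\hat H,A]=0$. Hopping connects all Fock states, so $A$ is a multiple of the identity.

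Every state thus tends to $\mathbb 1/D$ under $\mathcal L_0$, where $D$ is the Hilbert-space dimension. Choose $t_2$ so that $e^{t_2\mathcal L_0}\rho\ge\mathbb 1/2D$ for all states $\rho$.

Let $t_1$ be the longest possible busy period. With probability $e^{-(t_1+t_2)\sum_X\gamma_X}$, independently of the initial state, no clock rings during a time $t_1+t_2$. In that event all monitors are idle during the final $t_2$. Every evolved joint state therefore dominates a fixed positive multiple of one fixed state: all monitors idle and the atoms maximally mixed. The evolution over $t_1+t_2$ is then a strict contraction in trace distance. ∎

We write $\pi(n)=\langle n|\rho_{ss}|n\rangle$. The proof also shows that, given $n$, the monitors are independent. Each is idle with probability

$$
\frac{1}{(1+\gamma_X\tau_X)\,[1+G_X\bar f_X(n)]}. \tag{9}
$$

For a fixed local rule, each link is therefore open for a fraction of the time that stays positive as $V\to\infty$.

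*State preparation.* Consider a target $|N_1N_2\cdots\rangle$ with $\sum_jN_j=N$ and $N_j\le n_{\max}$. Give each site one monitor, with $f_j=1$ if $r_j=N_j$ and $f_j=0$ otherwise, and take $G=1/p$. A correct site has weight $1/p$ in Eq. (8), and an incorrect one has weight at most 2.

Any other Fock state is incorrect on $k\ge2$ sites. The atoms of $k$ given sites can be redistributed in at most $\binom{(n_{\max}+1)k}{k}\le[e(n_{\max}+1)]^k$ ways. The infidelity is thus at most $\sum_{k\ge2}x^k/k!$, with $x=2e(n_{\max}+1)Vp$. This sum is below $x^2$ for $x\le1$, so

$$
1-\pi(N_1,N_2,\ldots)\le\big[2e(n_{\max}+1)Vp\big]^2. \tag{10}
$$

By Eq. (4), on-site monitors stabilize any number state with global infidelity $\eta$ using $\kappa\tau=O(\ln[(n_{\max}+1)V/\eta])$.

*Effective Hamiltonians.* Readout errors can be removed exactly on average. Let $\phi$ be the symmetric distribution of $r_j-n_j$ on the integers, and let $\delta$ be the unit mass at zero. Assume $p<1/2$ and put $\lambda=1-2p$. Since $\|\delta-\phi\|_1=2p$ and $\|\delta-\phi\|_\infty=p$, the convolution inverse $h=\sum_{k\ge0}(\delta-\phi)^{*k}$ exists. For every integer $a$ it satisfies

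$$
\overline{h(r_j-a)}=\delta_{n_j,a},\qquad
\|h-\delta\|_\infty\le\frac p\lambda,\qquad
\|h-\delta\|_1\le\frac1\lambda-1. \tag{11}
$$

Let $\Phi_X$ be any bounded function of the occupations in $X$, extended boundedly to negative integers. Convolve $e^{-\Phi_X}$ with $h$ in each variable, and call the result $F$. Then $\overline{F(r)}=e^{-\Phi_X(n)}$, and

$$
F\ge\inf e^{-\Phi_X}-(\lambda^{-|X|}-1)\sup e^{-\Phi_X}.
$$

This bound is positive for sufficiently small, nonzero $p$. For a large finite gain we may then take $f_X=F(r)-1/G_X\ge0$, which gives $1+G_X\bar f_X=G_Xe^{-\Phi_X}$. Hence

$$
H_{ss}=\sum_X\Phi_X(\hat n)+{\rm const}. \tag{12}
$$

Every bounded finite-range density interaction, including many-body terms, is realized exactly at a finite $\kappa\tau$ independent of $V$.

*Symmetry-breaking transition.* From now on the lattice is an even ring or an $L\times L$ torus with $L$ even, and $N=V$. With $(-1)^j$ the sublattice sign, the order parameter is

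$$
m=\frac1V\sum_j(-1)^jn_j.
$$

It equals $\pm1$ on the density waves $n_j=1\pm(-1)^j$.

Let $s_j=1$ on occupied sites and $s_j=-1$ on empty ones, and put $\sigma_j=(-1)^js_j$. By Eq. (11), the estimate $\tilde s_j=\lambda[1-2h(r_j)]$ lies in $[-1,1]$ and has mean $\lambda s_j$. We use pair monitors and optional site monitors, all with the same $p<1/2$:

$$
f_{ij}=1+(-1)^{i-j}\tilde s_i\tilde s_j,\qquad
f_j=\frac{5p}\lambda+h(r_j)+4h(r_j-2). \tag{13}
$$

Both functions are nonnegative. They are also translation invariant, so the controller prefers neither density wave. With pair gains $G_{ij}$ and site gain $G_0$, Theorem 1 gives

$$
\pi(n)\propto e^{\sum_{\{i,j\}}K_{ij}\sigma_i\sigma_j}\prod_j\big[1+\Gamma(\delta_{n_j,0}+4\delta_{n_j,2})\big], \tag{14}
$$

$$
\tanh K_{ij}=\frac{\lambda^2G_{ij}}{1+G_{ij}},\qquad
\Gamma=\frac{G_0}{1+5pG_0/\lambda}. \tag{15}
$$

This is not yet an Ising model, because the occupations are unbounded and their sum is fixed. The following lemma deals with both features. Write $S=\sum_js_j$ and $m_\sigma=V^{-1}\sum_j\sigma_j$.

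**Lemma.** *Let $\mu$ be the zero-field Ising measure with couplings $K_{ij}$, and suppose $\langle S^2\rangle_\mu\le AV$. There is a constant $C=C(A,\Gamma)$ such that, for large $V$,*

$$
\pi(\sigma)\le C\mu(\sigma)\ \text{ for all }\sigma,\qquad
\langle(m-m_\sigma)^2\rangle_\pi\le CV^{-1/2}. \tag{16}
$$

*Proof.* Multiply Eq. (14) by $\prod_j2^{-n_j}$, which is constant at fixed $N$. The site weight becomes $2^{-n}+\Gamma(\delta_{n,0}+\delta_{n,2})$. Its value at $n=0$ and its sum over $n\ge1$ both equal $1+\Gamma$, so summing over occupations produces no field on the spins.

Extend $\mu$ by giving each occupied site an independent occupation with law

$$
\nu(n)=\frac{2^{-n}+\Gamma\delta_{n,2}}{1+\Gamma},\qquad n\ge1.
$$

Then $\pi=\mu(\,\cdot\,|N=V)$. The law $\nu$ has mean 2 and variance $b=2/(1+\Gamma)$. Given the spins, $N$ is a sum of $M=(V+S)/2$ such variables, with mean $V+S$ and variance $bM$.

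The lattice local limit theorem gives, uniformly in $S$ as $M\to\infty$,

$$
\mu(N=V|\sigma)=\frac{e^{-S^2/2bM}+o(1)}{\sqrt{2\pi bM}}.
$$

This is $O(V^{-1/2})$ for $M\ge V/4$. For $M<V/4$, Chebyshev's inequality bounds the same probability by $b/V$.

On the other hand, $|S|\le\sqrt{2AV}$ with probability at least $1/2$. Hence $\mu(N=V)\ge cV^{-1/2}$ for some $c(A,\Gamma)>0$. Bayes' rule now proves the first bound.

For the second, note that $m-m_\sigma=V^{-1}\sum_j(-1)^j(n_j-1-s_j)$. Given the spins, the terms are independent and centered under $\mu$. The mean square is therefore at most $b/V$, and we divide by $\mu(N=V)$. ∎

The hypothesis of the lemma follows from the infrared bound [13]. For nearest-neighbor or periodized power-law ferromagnetic couplings on an even torus, it states that

$$
\Big\langle\Big|\sum_je^{iq\cdot j}\sigma_j\Big|^2\Big\rangle_\mu\le\frac V{E(q)},\qquad
E(q)=\sum_jK_{0j}(1-\cos q\cdot j), \tag{17}
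$$

for every allowed $q\ne0$. The sum at the corner of the Brillouin zone is $S$.

**Theorem 2.** *On the square lattice, place the pair monitor of Eq. (13) on every link, with gain $G>0$, and fix any $G_0\ge0$. Let $K$ be given by Eq. (15). As $L\to\infty$, $|m|$ converges in probability to*

$$
m_*=\begin{cases}
\big(1-\sinh^{-4}2K\big)^{1/8}&\text{if }\ (1-2p)^2\dfrac G{1+G}>\sqrt2-1,\\[6pt]
0&\text{otherwise.}
\end{cases} \tag{18}
$$

*Proof.* Equation (17) gives $A=1/8K$. By the lemma, it suffices to show that $|m_\sigma|\to m_*$ in probability under $\mu$.

The right derivative of the Ising pressure at zero field is the Onsager-Yang magnetization $m_*$, with $\tanh K_c=\sqrt2-1$ [14]. The exponential Chebyshev inequality then gives $\mu(|m_\sigma|>m_*+\eta)\to0$ for every $\eta>0$. This settles $K\le K_c$.

For $K>K_c$, the probability of $|m_\sigma|<m_*-\eta$ tends to zero in a square with free boundaries [15]. Closing the square into a torus adds ferromagnetic couplings, so Griffiths' inequality gives $\liminf\langle m_\sigma^2\rangle_\mu\ge m_*^2$. Together with the upper-tail bound, this proves convergence. ∎

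The transition can be crossed by varying either the gain or the measurement rate. Its location is independent of $J$ and $U$, and its order-parameter exponent is $1/8$. At large gain, order requires only $p<0.178$, or $\kappa_X\tau_X\gtrsim1.96$ per channel.

Deep in the ordered phase, the state approaches the Fock patterns of Ref. [1]. Indeed $1-\nu(2)<1/(1+\Gamma)$, and Hoeffding's exponential bound survives conditioning on $N=V$. The limiting fraction of sites that differ from the nearer density wave is therefore at most $(1-m_*)/2+1/(1+\Gamma)$. This is arbitrarily small for small $p$ and large gains.

*Order without calibration.* The rule in Eq. (13) requires knowledge of the noise level, but the ordered phase does not. Use only link monitors, with

$$
f_{ij}=\begin{cases}1&\text{if }\{r_i,r_j\}=\{0,2\},\\0&\text{otherwise.}\end{cases} \tag{19}
$$

For $G\le1/2p$, Theorem 1 gives $\pi\propto\prod_{\langle ij\rangle}w(n_i,n_j)$ with symmetric weights satisfying

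$$
w(0,2)=w(2,0)=W,\qquad 1\le w\le2\ \text{ otherwise}. \tag{20}
$$

Here $W\ge1+G(1-p)^2$. The next result uses only Eq. (20). Let $\Omega_\pm(\eta)$ be the set of configurations in which every row differs from $1\pm(-1)^j$ on at most $\eta L$ sites, and let $\Omega(\eta)$ be their union. At unit filling, $\pm m\ge1-4\eta$ on $\Omega_\pm(\eta)$.

**Theorem 3.** *Fix $0<\eta<1/4$. For every sufficiently large $W$, and then all sufficiently large even $L$,*

$$
\pi(\Omega_+(\eta))=\pi(\Omega_-(\eta))\ge\tfrac12\big(1-W^{-\eta L/4}\big). \tag{21}
$$

*Moreover, the joint steady state conditioned on either set changes in time $t$ by at most $12JtV^2W^{-\eta L/8}$ in trace norm.*

*Proof.* We first let $N$ fluctuate, and restore the constraint in step 4. Below, $C$ and $c$ denote positive absolute constants that may change from line to line. For $0<z<1$ define

$$
Z(z)=\sum_nz^{N-V}\prod_{\langle ij\rangle}\frac{w(n_i,n_j)}W.
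$$

This diverges at both ends of the interval. Let $z_*$ minimize it, and let $P$ be the corresponding probability measure. Then $\langle N\rangle_P=V$.

*Step 1: bounds on $z_*$.* Call a link bad unless its occupations are $\{0,2\}$. Let $Z_B$ be the contribution to $Z$ from configurations whose set of bad links is $B$. Deleting $B$ leaves at most $|B|+1$ components. Each has at most two possible configurations unless it is an isolated site. Also,

$$
N-V=\frac14\sum_{\langle ij\rangle\in B}(n_i+n_j-2)\ \ge\sum_{j\ \rm isolated}n_j-\frac{|B|}2.
$$

Summing over the isolated occupations gives, with $a=\max\{2,(1-z)^{-1}\}$,

$$
Z_B(z)\le a\,\big(2az^{-1/2}/W\big)^{|B|}. \tag{22}
$$

No plaquette has exactly one bad link. Every connected component of $B$ on the dual lattice therefore contains a cycle, and so has at least four links. There are at most $VC^k$ possible components of size $k$. Equation (22) then gives

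$$
Z(\tfrac12)\le2\exp\Big[V\sum_{k\ge4}(C/W)^k\Big]\le2e^{CV/W^4}.
$$

Keeping only configurations with one sublattice empty gives

$$
Z(z)\ge\Big[1+W^{-4}\sum_{n\ne2}z^{n-2}\Big]^{V/2}.
$$

Since $Z(z_*)\le Z(\frac12)$, we obtain $\sum_{n\ne2}z_*^{n-2}\le C$ once $V\ge W^4$. Thus $c\le z_*\le1-c$.

*Step 2: bad plaquettes are rare.* Call a plaquette bad if it contains a bad link. Because $w$ is symmetric and couples only neighbors, $P$ is reflection positive about lines of sites. The chessboard estimate [13] states that $k$ specified plaquettes are all bad with probability at most $P(\text{all plaquettes are bad})^{k/V}$.

If all plaquettes are bad, each has at least two bad links, so $|B|\ge V$. There are at most $4^V$ sets $B$, and $Z\ge1$. Equation (22) now gives

$$
P(k\text{ specified plaquettes are bad})\le(C/W)^k. \tag{23}
$$

*Step 3: every row is ordered.* Group bad plaquettes into clusters, joining two if they share a site. Let $k$ be the total number of plaquettes in clusters touching a given row. Together with the $2L$ plaquettes along that row, these clusters form a connected set. They therefore have at most $C^{L+k}$ possible arrangements. For $W$ large enough in terms of $\eta$, Eq. (23) implies

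$$
P(k\ge\eta L/2)\le2C^L(C/W)^{\eta L/2}\le W^{-\eta L/3}.
$$

Suppose $k<\eta L/2$ for every row. Then no cluster winds around the torus, and the region exterior to all clusters is connected. Its plaquettes are good, so it carries a single density wave. A cluster of $k'$ plaquettes covers or encloses at most $2k'$ sites of each row it touches, and no sites of other rows. The configuration therefore lies in $\Omega(\eta)$, and

$$
P(\Omega(\eta)^c)\le L\,W^{-\eta L/3}. \tag{24}
$$

*Step 4: fixing the atom number.* Conditioning on the other sites gives $P(n_j\ge x)\le W^4z_*^x$. Hence $\Delta=N-V$ has $\langle\Delta^2\rangle_P=O(V^2)$ at fixed $W$. Since $\Delta$ is an integer with mean zero,

$$
P(\Delta<0)\le\langle\max(\Delta,0)\rangle_P\le\sqrt{\langle\Delta^2\rangle_P\,P(\Delta>0)}.
$$

The same holds with the signs reversed. Both $P(N\le V)$ and $P(N\ge V)$ are thus at least of order $V^{-2}$.

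Set $\eta'=\eta/1000$, and take $W$ large enough for Eq. (24) to hold at $\eta'$. Restrict both events to configurations in $\Omega_+(\eta')$ with all $n_j\le\eta'L$. By translation symmetry and the bounds above, their probabilities remain at least of order $V^{-2}$.

Take $n$ from the first restricted event and $n'$ from the second. Exchange their occupations one site at a time, row by row. The atom number of the first configuration moves from at most $V$ to at least $V$, in steps of size at most $\eta'L$. Stop when it first lies in $[V-\eta'L,V]$, and add the missing atoms at one fixed site.

The links between exchanged and unexchanged sites lie in at most five rows. In these rows $n$ and $n'$ differ on at most $10\eta'L$ sites. The exchange therefore changes $P(n)P(n')$ through at most $40\eta'L$ links, each by a factor of at least $W^{-2}$. Adding the atoms contributes a factor of at least $W^{-4}z_*^{\eta'L}\ge W^{-4-\eta'L}$.

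The original pair is determined by the final pair, the stopping site and the number of added atoms. Each final pair thus has at most $(V+1)(\eta'L+1)$ preimages. Summing over pairs and absorbing powers of $L$, we find

$$
P(N=V)\ge W^{-82\eta'L}
$$

for large $L$. Dividing Eq. (24) by this bound proves Eq. (21), because $1/3-0.082>1/4$.

*Step 5: lifetime.* Let $\Pi$ project onto $\Omega_+(\eta)$, and set $\varrho_+=\Pi\varrho_{ss}/\pi(\Omega_+(\eta))$. We still have $\mathcal M\varrho_+=0$. Its time derivative is therefore $-i[\hat H,\Pi]\varrho_{ss}/\pi(\Omega_+(\eta))$.

Only hops across the boundary of $\Omega_+(\eta)$ contribute. For large $L$, these start outside $\Omega(\eta/2)$, on states of total weight at most $W^{-\eta L/8}$. Each state has at most $4V$ hops, with matrix elements at most $JV$. Since $\pi(\Omega_+(\eta))\ge1/3$, the derivative has trace norm at most $12JV^2W^{-\eta L/8}$. The evolution cannot increase this norm, so integrating over time completes the proof. ∎

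*Chains.* In one dimension the outcome depends on the range of the feedback.

**Theorem 4.** *Consider even rings at unit filling.*

*(a) If the controller consists of all translates of a fixed finite list of monitors, then $\langle m^2\rangle_\pi\to0$.*

*(b) Use Eq. (13) with fixed $\Gamma$ and couplings $K_{ij}=K\sum_{k\in\mathbb Z}|i-j+kV|^{-\alpha}$, where $K>0$ and $\alpha>1$. If $\alpha>2$, or if $K$ is sufficiently small, then $\langle m^2\rangle_\pi\to0$. If $\alpha<2$ and $K\ge1$, then*

$$
\liminf_{V\to\infty}\langle m^2\rangle_\pi\ge1-C(\alpha,\Gamma)/K. \tag{25}
$$

*Proof of (a).* We first exclude large occupations. Given all occupations except $n_i$ and $n_j$, Eq. (8) makes the possible divisions of $n_i+n_j$ equally likely up to a bounded factor. For $x\ge2$ it follows that

$$
\pi(n_i\ge x)\le C\,\pi(n_i\ge x/3,\ n_j\ge x/3),
$$

where constants now depend on the rule. Average over $j\ne i$. At most $3V/x$ sites have $n_j\ge x/3$, and $\pi(n_i\ge x/3)\le3/x$. Hence $\pi(n_i\ge x)\le C/x^2$, and $\max_jn_j\le V^{2/3}$ with probability tending to one.

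In the joint steady state, cut every link that lies outside the spans of all busy monitors. This divides the ring into segments. Given $n$, sites a sufficiently large fixed distance apart form one-site segments independently. By Eq. (9), each does so with probability bounded below. With probability tending to one, there are therefore $k\ge cV$ segments of odd length, and no segment is longer than $V^{1/4}$. Each segment $a$ then holds $N_a\le V^{11/12}$ atoms.

The joint weight factorizes over segments and is translation invariant. Given the segments and their contents, all arrangements around the ring are thus equally likely. For any two segments, the number of odd segments between them is uniform on at least $k-1$ consecutive integers. The mean of their relative sublattice sign is at most $1/(k-1)$ in magnitude. The conditional mean of $m^2$ is therefore at most

$$
\frac1{V^2}\sum_aN_a^2+\frac1{k-1}\le V^{-1/12}+\frac1{cV-1}.
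$$

Since $|m|\le1$, the excluded events contribute $o(1)$. ∎

*Proof of (b).* Equation (17) gives $A\le1/4K$, so the lemma applies. For $\alpha>2$ or small $K$, the Ising chain has a unique Gibbs state and its pressure is differentiable at zero field [16]. Then $m_\sigma\to0$ in probability, as in Theorem 2, and the lemma gives the same for $m$.

For $\alpha<2$ we have $E(q)\ge c_\alpha K|q|^{\alpha-1}$ on the Brillouin zone. Parseval's identity and Eq. (17) give the usual proof [13] of Dyson's order [17]:

$$
\langle1-m_\sigma^2\rangle_\mu\le\frac1V\sum_{q\ne0}\frac1{E(q)}\le\frac{C_\alpha}K.
$$

For $K\ge1$ we can take $A=1/4$, so the constant in the lemma is independent of $K$. Equation (25) follows. ∎

The long-range rule needs only a finite measurement rate. Choose $p$ with $\lambda^2>\sup\tanh K_{ij}$, and fix the gains by Eq. (15). For a pair at distance $\ell$, take $\kappa_\ell\propto\ell^{-2}$, $\tau_\ell\propto\ell^2$ and $\gamma_\ell\tau_\ell\propto\ell^{-\alpha}$. All pairs then have the same $p$, and the total rate per site is bounded. Since $G_\ell=O(\ell^{-\alpha})$, Eq. (9) keeps the probability that a link is open bounded away from zero.

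Part (a) also bears on the spectral diagnostic of Ref. [1]. On a ring with the weights of Eq. (20) and $W>2$, the two density waves are the ground states of $H_{ss}$. They are separated from the rest by a gap of at least $\ln(W/2)$ at every size. Nevertheless $\langle m^2\rangle_\pi\to0$. A gapped doublet in $H_{ss}$ thus does not by itself imply a broken symmetry.

## IV. OUTLOOK

Weak density measurement and nearest-neighbor tunneling feedback suffice for a thermodynamic phase transition in the two-dimensional Bose-Hubbard model. For the calibrated rule, the order parameter is exactly that of the classical Ising model at every $J$ and $U$. Detector inefficiency does not spoil the solution. It lowers the usable rates $\kappa_X$ and adds dephasing, which leaves $\varrho_{ss}$ stationary.

The solution does require tunneling to vanish at locked sites, and we have not proved stability against residual tunneling or atom loss. Theorem 1 gives no useful size dependence for the relaxation time, so Eq. (10) is a steady-state guarantee only. Theorem 4(a) covers independent monitors, and leaves open whether another finite-range controller can order a chain.

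Finally, the averaged states found here are diagonal in the number basis, although individual trajectories carry coherence. It would be useful to find equally explicit feedback steady states with off-diagonal order.
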